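\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\RoE}{\mathsf{RoE}}
\newcommand{\EoR}{\mathsf{EoR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
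\newtheorem{example}{Example}
\newtheorem{observation}{Observation}

\title{How Far Apart Are the Expected Ratio and the\\ Ratio of Expectations in Prophet Inequalities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An online selection algorithm can be compared with the prophet through the ratio of expectations ($\RoE$) or through the expected ratio ($\EoR$). Ezra, Leonardi, Reiffenh\"auser, Russo and Tsigonias-Dimitriadis proved that $1/12\le\EoR(\cF)/\RoE(\cF)\le 68$ for every downward-closed constraint $\cF$. We narrow this range to $[1/2,2]$. We also prove that the competitive ratios $1/\EoR(\cF)$ and $1/\RoE(\cF)$ differ by an \emph{additive} constant, at most $11/4$, so the two measures are asymptotically equal on hard constraints. For individual instances, we replace the factor $68$ by $7/3$ and show that it cannot be replaced by $2$. Finally, Ezra et al.\ asked whether $\RoE(\cF)\ge\EoR(\cF)$ always holds, and whether $\EoR(\cF)\ge(2/\ee)\RoE(\cF)$ always holds. We refute the first inequality for a fixed arrival order. We prove the second whenever $\RoE(\cF)\le1/4$; in general it remains open.
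\end{abstract}

\section{Introduction}\label{sec:intro}

In a prophet inequality problem, elements with independent random weights arrive one at a time. Each must be accepted or discarded on the spot, and the accepted set must lie in a downward-closed family $\cF$. The benchmark is a prophet who picks the heaviest feasible set in hindsight. Since the work of Krengel and Sucheston \cite{KS} and Samuel-Cahn \cite{SC}, the usual figure of merit has been the \emph{ratio of expectations} ($\RoE$), the algorithm's mean reward divided by the prophet's.

This figure can be dominated by outcomes that almost never occur. Ezra et al.\ \cite{ELRRT} therefore proposed the \emph{expected ratio} ($\EoR$), in which one divides first and averages afterwards. Write $\RoE(\cF)$ and $\EoR(\cF)$ for the best guarantees that are achievable under every product distribution. The two differ already for the simplest constraint.

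\begin{example}\label{ex:single}
Suppose that only one of $n\ge2$ elements may be selected. Then $\RoE(\cF)=1/2$. The hard instance is a sure weight of $1$ followed by a very unlikely weight of mean $1$. For the expected ratio, the hard instance has rarely active elements on rapidly increasing scales, so that only the maximum counts. The value $\EoR(\cF)$ tends to $1/\ee$ as $n$ grows \cite{EHLM,ELRRT}, and so $\EoR(\cF)/\RoE(\cF)\to2/\ee$.
\end{example}

The main theorem of \cite{ELRRT} is that $\RoE(\cF)/12\le\EoR(\cF)\le68\,\RoE(\cF)$ for all $\cF$. The second bound holds even for each distribution $D$ separately. Its authors ask whether the gap in Example~\ref{ex:single} is the largest possible, and whether $\EoR(\cF)$ can ever exceed $\RoE(\cF)$. We take up the question behind both:
\begin{center}
\emph{How much is really lost in passing from one measure to the other?}
\end{center}

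\subsection{Our contributions}

Our main result reduces both constants to $2$ and shows that the loss is in fact additive.

\begin{theorem*}[Equivalence, Corollary~\ref{cor:main}]
Every downward-closed family $\cF$ satisfies
\[
\frac12\le\frac{\EoR(\cF)}{\RoE(\cF)}\le2
\qquad\text{and}\qquad
-\frac{11}{4}\le\frac1{\EoR(\cF)}-\frac1{\RoE(\cF)}\le2 .
\]
\end{theorem*}

In particular, $\EoR(\cF)/\RoE(\cF)\to1$ uniformly as $\RoE(\cF)\to0$. Theorem~\ref{thm:forward} also gives $\EoR(\cF)\ge(2/\ee)\RoE(\cF)$ whenever $\RoE(\cF)\le1/4$. For individual instances we locate the best constant within a narrow interval.

\begin{theorem*}[Instance-based reduction, Theorem~\ref{thm:instance} and Proposition~\ref{prop:two}]
The supremum of $\EoR(\cF,D)/\RoE(\cF,D)$ over all instances lies in $(2,7/3]$.
\end{theorem*}

Lastly, the expected ratio can be the easier of the two objectives.

\begin{theorem*}[Separation, Theorem~\ref{thm:sep}]
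There is a downward-closed family $\cF$, with a fixed arrival order, for which $\EoR(\cF)>\RoE(\cF)$.
\end{theorem*}

\subsection{Our techniques}

The difficulty in comparing the measures is that the algorithm's reward is correlated with the offline optimum. In \cite{ELRRT} this is handled by showing that the optimum is concentrated unless a single ``superstar'' element is already good enough. We keep the distinction between superstars and ordinary elements, but control the correlation directly.

\smallskip\noindent\textbf{From $\RoE$ to $\EoR$.}
If an algorithm uses thresholds, then a rejection can only be evidence that a weight was small. Hence, conditioning on its decisions raises the optimum by at most the weight it has accepted. To deal with superstars we tilt the distribution so that large weights become rare. The expected ratio is then bounded below by the value of a dynamic program, which we compare with an ordinary prophet inequality. When $\RoE(\cF)>1/2$, all small sets are feasible, and the better of two simple algorithms suffices.

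\smallskip\noindent\textbf{From $\EoR$ to $\RoE$.}
Let $V$ be the optimal online reward. We show that no algorithm can average more than $V$, even after the outcomes are reweighted by a decreasing function of the weights. This bounds $\EoR$ in terms of $V$ and the lower tail of the optimum.

\subsection{Related Work}

The closest work is \cite{ELRRT}, whose constants we quote from its arXiv version; we know of no later improvement. From it we also borrow the self-bounding property of the optimum (see also \cite{Von}). The expected ratio was studied earlier for scheduling \cite{SSS} and for online Steiner tree \cite{GGLS}. Splitting a reward into a price and a surplus is standard in this area \cite{SC,KW}, and so is the use of rare, huge weights.

For matroids, $\RoE(\cF)\ge1/2$ by Kleinberg and Weinberg \cite{KW}. Our theorem therefore gives $\EoR(\cF)\ge1/4$, where \cite{ELRRT} gives $1/24$. For general downward-closed families on $n$ elements, Zhang \cite{Zha} recently showed that the worst value of $1/\RoE(\cF)$ is $\Theta(\log^2n/\log\log n)$, following \cite{Rub,RS}. By our theorem, the worst value of $1/\EoR(\cF)$ is the same up to an additive constant.

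\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notation}

Elements $1,\dots,n$ arrive in this order. Their weights $w_i\ge0$ are independent, with joint law $D$. The algorithm knows $D$, the order, and the downward-closed family $\cF$. After deleting useless elements, we assume that all singletons are feasible. We write $S+i$ for $S\cup\{i\}$, and $\bw\wedge\theta$ for the vector with entries $\min\{w_i,\theta\}$.

Let $f(\bw)=\max_{S\in\cF}\sum_{i\in S}w_i$, and let $a(\bw)$ be the weight collected by an online algorithm. Taking suprema over randomized online algorithms, put
\[
\EoR(\cF,D)=\sup\E\left[\frac{a(\bw)}{f(\bw)}\right],\qquad
\RoE(\cF,D)=\sup\frac{\E[a(\bw)]}{\E[f(\bw)]}.
\]
We read $0/0$ as $1$ in the first formula and require $0<\E[f(\bw)]<\infty$ in the second. The infima over $D$ are $\EoR(\cF)$ and $\RoE(\cF)$; both are at least $1/n$. The function $f$ is monotone and homogeneous, and $f(\bu+\bv)\le f(\bu)+\sum_iv_i$ for nonnegative vectors.

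Call $D$ \emph{regular} if each marginal is atomless and has compact support in $(0,\infty)$.

\begin{observation}\label{obs:regular}
Restricting to regular distributions changes neither $\EoR(\cF)$ nor $\RoE(\cF)$.
\end{observation}
\begin{proof}
An algorithm can replace $w_i$ online by $\min\{w_i,m\}+\xi_i/m$, with independent $\xi_i$ uniform on $[1,2]$. The new weights are regular. As $m\to\infty$ they converge to $\bw$ pointwise, and also in mean if $\E[f(\bw)]<\infty$. Whenever $f(\bw)>0$, the ratio achieved by each feasible set converges too. Dominated convergence finishes the proof.
\end{proof}

We will use online problems with \emph{bonuses}. Accepting $i$ earns a value $v_i\ge0$, where the $v_i$ are independent and integrable. In addition, a fixed bonus $b_i\ge0$ is earned if $i$ \emph{could} be accepted when it arrives. Let $U_i(S)$ be the optimal reward from step $i$ onwards when $S$ has been accepted. Thus $U_{n+1}=0$, and $U_i(S)=U_{i+1}(S)$ if $S+i\notin\cF$. Otherwise,
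\begin{equation}\label{eq:dp}
U_i(S)=U_{i+1}(S)+b_i+\E\big[(v_i-\pi_i(S))^+\big],\qquad
\pi_i(S):=U_{i+1}(S)-U_{i+1}(S+i).
\end{equation}
Write $V(\bv,\bb)=U_1(\emptyset)$ and $V(\bv)=V(\bv,\mathbf0)$. By downward closure, $U_i(S)$ is nonincreasing in both $i$ and $S$. Hence the \emph{prices} $\pi_i(S)$ lie in $[0,V(\bv,\bb)]$.

\subsection{Structural Properties}

We rely on three known facts.

\begin{fact}[Harris \cite{Har}]\label{fact:harris}
Two nonincreasing functions of independent real random variables have nonnegative covariance.
\end{fact}

\begin{fact}[Hoeffding \cite{Hoe}, Poisson limit]\label{fact:hoeffding}
Let $N$ be a sum of independent Bernoulli variables with $\E[N]=\lambda$. Let $P_\lambda$ be Poisson with mean $\lambda$, and let $k\ge1$ be an integer. Then $\E[\min\{N,k\}]\ge\E[\min\{P_\lambda,k\}]$. If $k-1\ge\lambda$, then also $\Pr[N<k]\ge\Pr[P_\lambda<k]$.
\end{fact}

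\begin{fact}[\cite{BLM,ELRRT}]\label{fact:blm}
Let $g=f(\bw\wedge1)$ and $\mu=\E[g]$. Then $\ln\E[\ee^{t(g-\mu)}]\le\mu(\ee^t-t-1)$ for all real $t$. In particular, $\operatorname{Var}(g)\le\mu$, and $\E[s^g]\le\ee^{-\mu(1-s)}$ for $0<s\le1$.
\end{fact}

Fact~\ref{fact:blm} is the inequality of Boucheron, Lugosi and Massart for self-bounding functions. It applies to $f$ on $[0,1]^n$ by \cite[Proposition~1]{ELRRT}.

\begin{lemma}\label{lem:bonus}
$V(\bv,\bb)\ge\RoE(\cF)\cdot\big(\E[f(\bv)]+\sum_ib_i\big)$.
\end{lemma}
\begin{proof}
Independently for each $i$, add $b_i/\delta$ to $v_i$ with probability $\delta$. By backward induction, the bonus-free program for the new values converges to \eqref{eq:dp} as $\delta\to0$. The prophet earns at least $(1-\delta)^n\E[f(\bv)]+(1-\delta)^{n-1}\sum_ib_i$ from the new values. Apply the definition of $\RoE(\cF)$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:tangent}
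Let $g\ge0$, $Q>0$ and $\psi\ge0$ be bounded functions of independent real random variables. Suppose that $g$ is nondecreasing with $\E[g]\le\mu$, where $\mu>0$, and that $\psi/(\mu+Q)^2$ is nonincreasing. Then $\E[\psi/(g+Q)]\ge\E[\psi/(\mu+Q)]$.
\end{lemma}
\begin{proof}
By convexity, $\frac1{g+Q}\ge\frac1{\mu+Q}-\frac{g-\mu}{(\mu+Q)^2}$. By Fact~\ref{fact:harris}, $\E[(g-\mu)\psi/(\mu+Q)^2]\le0$.
\end{proof}

The next lemma limits the correlation between an algorithm and the prophet from both sides.

\begin{lemma}[Correlation bounds]\label{lem:corr}
\leavevmode
\begin{enumerate}
\item[(a)] Let the weights be integrable, and let $\varphi\ge0$ be a bounded nonincreasing function of $\bw$. Then every online algorithm satisfies $\E[a\varphi]\le V(\bw)\,\E[\varphi]$.
\item[(b)] For regular $D$ and $\theta>0$, we have $\EoR(\cF,D)\ge V(\bw\wedge\theta)\,\E[1/(f(\bw)+\theta)]$.
\end{enumerate}
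\end{lemma}
\begin{proof}
Let $S_i$ be the set accepted after $i$ steps, and abbreviate $\pi_i=\pi_i(S_{i-1})$. Let $s_i$ be the expectation of $(v_i-\pi_i)^+$ over $w_i$ alone. Steps with $S_{i-1}+i\notin\cF$ contribute zero to all sums below.

(a) Take $\bv=\bw$ and fix the algorithm's coins. By \eqref{eq:dp}, step $i$ increases the accepted weight plus the continuation value by at most $\Delta_i=(w_i-\pi_i)^+-s_i$. Thus $a\le V(\bw)+\sum_i\Delta_i$. Given the other weights, $\Delta_i$ is nondecreasing in $w_i$ and has mean zero. Hence $\E[\Delta_i\varphi]\le0$.

(b) Take $\bv=\bw\wedge\theta$, and accept a feasible $i$ exactly when $v_i>\pi_i$. Let $I_i$ indicate acceptance. Telescoping \eqref{eq:dp} gives $V(\bv)=\sum_i(s_i+\pi_iI_i)$ on every outcome. Let $f_i$ be the optimum when $w_i$ is set to $0$. None of $f_i,\pi_i,s_i$ depends on $w_i$, and $f_i\le f\le f_i+w_i$. Therefore
\[
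\E\left[\frac{s_i+\pi_iI_i}{f+\theta}\right]
\le\E\left[\frac{s_i+\pi_iI_i}{f_i+\theta}\right]
=\E\left[\frac{v_iI_i}{f_i+\theta}\right]
\le\E\left[\frac{w_iI_i}{f_i+w_i}\right]
\le\E\left[\frac{w_iI_i}{f}\right].
\]
Summing over $i$ proves the claim.
\end{proof}

\section{From $\RoE$ to $\EoR$: Feasibility-Based Reduction}\label{sec:forward}

\begin{theorem}\label{thm:forward}
Let $\cF$ be downward-closed and let $\rho=\RoE(\cF)$. Then $\EoR(\cF)\ge\rho/2$. Moreover, if $\rho\le1/2$, then
\begin{equation}\label{eq:refined}
\EoR(\cF)\ \ge\ \rho\cdot\frac{1-\rho^2/2}{1+\rho+\rho^2}\ \ge\ \frac{\rho}{1+\rho+2\rho^2}.
\end{equation}
\end{theorem}

For $\rho\le1/4$, the middle expression is at least $\frac{31}{42}\rho>\frac2\ee\rho$. By Observation~\ref{obs:regular}, we may fix a regular $D$ for the rest of this section.

\subsection{The Case $\rho\le1/2$}

Divide all weights by a scale $\sigma>0$, to be chosen shortly. This does not affect the expected ratio. Put
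\[
\theta=\frac{\rho}{1-\rho},\qquad c_i=\min\{w_i,\theta\},\qquad h_i=(1-\rho)(w_i-\theta)^+ .
\]
Then
\begin{equation}\label{eq:ident}
(1+h_i)(1+c_i)=1+w_i,\qquad w_i-h_i=c_i+\theta h_i\ge\rho w_i .
\end{equation}
Let $\widetilde D$ be the product distribution whose $i$th marginal has density proportional to $1/(1+h_i)$ with respect to that of $D$. Write $\tE$ for its expectation, and set
\[
b_i=\tE[h_i],\qquad\beta=\sum_ib_i,\qquad G=\tE[f(\bw-\bh)].
\]
The change of measure satisfies
\begin{equation}\label{eq:density}
\frac{dD}{d\widetilde D}=\prod_i\frac{1+h_i}{1+b_i}\ge\ee^{-\beta}\prod_i(1+h_i).
\end{equation}
Define $J_{n+1}=0$, and $J_i(S)=J_{i+1}(S)$ if $S+i\notin\cF$. Otherwise define
\begin{equation}\label{eq:J}
J_i(S)=\tE\left[\max\left\{J_{i+1}(S),\ \frac{w_i+J_{i+1}(S+i)}{1+c_i}\right\}\right].
\end{equation}
By induction, $J_i(S)$ is nonincreasing in $i$ and $S$. All these numbers are therefore at most $J:=J_1(\emptyset)$.

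Since $D$ is regular, $J$ and $G$ are continuous in $\sigma$ and tend to $0$ as $\sigma\to\infty$. By \eqref{eq:ident}, $G\to\infty$ as $\sigma\to0$. So we can choose $\sigma$ with
\begin{equation}\label{eq:scale}
\max\{J/\rho,\ G\}=1 .
\end{equation}

\begin{algorithm}[ht]
\caption{Tilted thresholds}\label{alg:tilt}
Rescale the weights so that \eqref{eq:scale} holds, and set $S\leftarrow\emptyset$\;
\For{$i=1,\dots,n$}{
\If{$S+i\in\cF$ and $\big(w_i+J_{i+1}(S+i)\big)/(1+c_i)>J_{i+1}(S)$}{$S\leftarrow S+i$\;}
}
\end{algorithm}

Because $J<1$, the left side of the test in Algorithm~\ref{alg:tilt} increases with $w_i$. The algorithm thus compares $w_i$ with a threshold that depends only on $i$ and $S$.

\begin{lemma}[Decoupling]\label{lem:decouple}
Algorithm~\ref{alg:tilt} satisfies $\E[a/f]\ge J\ee^{-\beta}$.
\end{lemma}
\begin{proof}
Fix $i$ and work under $\widetilde D$. Condition on the set $A$ accepted in the first $i$ steps, where $i\in A$, and on the weights of its elements. All thresholds used so far are determined by $A$. The weights outside $A$ therefore remain independent. Each has its original law under $\widetilde D$, possibly conditioned on lying below a threshold.

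Let $x=\sum_{j\in A}w_j$ and $H=\sum_{j\notin A}h_j$. Let $g$ be the value of $f$ at $\bw-\bh$ with the coordinates in $A$ set to zero. Then $f(\bw)\le x+g+H$. Also, $g$ is nondecreasing in the weights, so its conditional mean is at most $G\le1$. We have
\[
\prod_{j\notin A}(1+h_j)\ge1+H\ge\frac{1+x+H}{1+x}.
\]
Apply Lemma~\ref{lem:tangent} with $\mu=1$, $Q=x+H$ and $\psi=1+Q$. It shows that the conditional mean of $\prod_{j\notin A}(1+h_j)/f(\bw)$ is at least
\[
\frac1{1+x}\ge\prod_{j\in A}\frac1{1+w_j}.
\]
Let $S$ be the final set. Combining this bound with \eqref{eq:density} and \eqref{eq:ident}, and summing over $i$, gives
\[
\E\left[\frac af\right]\ge\ee^{-\beta}\,\tE\left[\sum_{i\in S}w_i\prod_{j\in S,\ j\le i}\frac1{1+c_j}\right].
\]
Unrolling \eqref{eq:J} shows that the last expectation equals $J$.
\end{proof}

\begin{lemma}[Comparison with the prophet]\label{lem:compare}
We have $\beta\le J$. If $G=1$, then
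\[
J\ge\frac{\rho(1-\rho)(1+\beta)}{1-\rho^2\beta}.
\]
\end{lemma}
\begin{proof}
Suppose $S+i\in\cF$, and write $J^0=J_{i+1}(S)$ and $J^1=J_{i+1}(S+i)$. If $w_i\ge\theta$, then
\[
\frac{w_i+J^1}{1+c_i}=h_i+\frac{c_i+J^1}{1+c_i}
\qquad\text{and}\qquad
\frac{c_i+J^1}{1+c_i}\ge\rho\ge J^0 .
\]
If $w_i<\theta$, then $h_i=0$ and $c_i=w_i$. So \eqref{eq:J} becomes
\begin{equation}\label{eq:J2}
J_i(S)=b_i+\tE\left[\max\left\{J^0,\ \frac{c_i+J^1}{1+c_i}\right\}\right].
\end{equation}
Let $T_i=(c_i+J_{i+1}(\{i\}))/(1+c_i)\le1$. Telescoping \eqref{eq:J2} at $S=\emptyset$ yields
\begin{equation}\label{eq:budget}
J=\beta+\sum_i\tE\big[(T_i-J_{i+1}(\emptyset))^+\big]\ge\beta+\sum_i\tE\big[(T_i-J)^+\big].
\end{equation}
In particular, $\beta\le J$.

Next let $v_i=c_i(1-T_i)\ge0$, which depends on $w_i$ only. Since $J^1\le J_{i+1}(\{i\})$,
\[
\frac{c_i+J^1}{1+c_i}=J^1+\frac{c_i(1-J^1)}{1+c_i}\ge J^1+v_i .
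\]
By backward induction, \eqref{eq:J2} dominates the program \eqref{eq:dp} with values $\bv$ and bonuses $\bb$ under $\widetilde D$. Lemma~\ref{lem:bonus} gives $J\ge\rho(\tE[f(\bv)]+\beta)$.

It remains to bound $\tE[f(\bv)]$. We have $(1-J)c_i\le v_i+\theta(T_i-J)^+$, so \eqref{eq:budget} gives
\[
\tE[f(\bv)]\ge(1-J)\tE[f(\bc)]-\theta(J-\beta).
\]
If $G=1$, then \eqref{eq:ident} gives $\tE[f(\bc)]\ge1-\theta\beta$. Altogether,
\[
J\ge\rho\big[(1-J)(1-\theta\beta)-\theta(J-\beta)+\beta\big]
=\rho\big[1+\beta-J(1+\theta-\theta\beta)\big].
\]
Substitute $\theta=\rho/(1-\rho)$ and solve for $J$.
\end{proof}

\subsection{The Case $\rho>1/2$}

Let $k$ be the largest integer such that all $k$-element sets are feasible. If $k=n$, then $\EoR(\cF)=1$, so assume $k<n$. In an infeasible set of size $k+1$, give weight $1$ to the first $k$ elements and bonus $1$ to the last. All other values and bonuses are zero. The online value is $k$, so Lemma~\ref{lem:bonus} shows that $\rho\le k/(k+1)$. In particular, $k\ge2$.

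Set $\lambda=1$ if $k=2$, and $\lambda=1+\ln2$ if $k\ge3$. Choose a new threshold $\theta>0$ so that the number $N$ of weights above $\theta$ has mean $\lambda$. In this subsection, put
\begin{gather*}
h_i=(w_i-\theta)^+,\qquad H=\sum_ih_i,\qquad g=f(\bw\wedge\theta),\qquad\mu=\E[g],\qquad M=\mu+\theta,\\
x=\frac\theta M,\qquad\zeta=\E\left[\frac M{M+H}\right],\qquad
\gamma=\Pr[P_\lambda<k],\qquad\kappa=\frac{\E[\min\{P_\lambda,k\}]}\lambda .
\end{gather*}
The function $\nu\mapsto\E[\min\{P_\nu,k\}]$ has derivative $\Pr[P_\nu<k]$, so it is concave. Hence it is at least $\kappa\nu$ on $[0,\lambda]$, and $\kappa\ge\gamma$.

\begin{lemma}[Two algorithms]\label{lem:two}
$\EoR(\cF,D)\ge\max\big\{\rho(1-x)\zeta,\ \ \gamma(1-\zeta)+\kappa x\zeta(\lambda+\ln\zeta)^+\big\}$.
\end{lemma}
\begin{proof}
We have $V(\bw\wedge\theta)\ge\rho\mu$ and $f\le g+H$. Lemmas~\ref{lem:corr}(b) and~\ref{lem:tangent} give
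\[
\EoR(\cF,D)\ge\rho\mu\,\E\left[\frac1{g+\theta+H}\right]\ge\rho\mu\,\E\left[\frac1{M+H}\right]=\rho(1-x)\zeta .
\]

For the second bound, accept the first $k$ elements whose weights exceed $\theta$. Let $I_i$ indicate that fewer than $k$ weights before $i$ exceed $\theta$. Condition on a value $w_i>\theta$. Then $f\le g'+Q$, where $g'$ is $g$ with $w_i$ set to zero and $Q=w_i+H-h_i$. Note that $\mu+Q=M+H$. Lemma~\ref{lem:tangent} with $\psi=I_i$ shows that $\E[I_i/f\mid w_i]\ge\E[I_i/(M+H)\mid w_i]$. Writing $w_i=\theta+h_i$ and summing, we obtain
\begin{equation}\label{eq:greedy}
\E\left[\frac af\right]\ge\sum_i\E\left[\frac{h_iI_i}{M+H}\right]+x\,\E\left[\min\{N,k\}\frac M{M+H}\right].
\end{equation}
By Fact~\ref{fact:hoeffding}, $\E[I_i]\ge\Pr[N<k]\ge\gamma$. Applying Fact~\ref{fact:harris} conditionally on $w_i$ shows that the sum in \eqref{eq:greedy} is at least $\gamma\,\E[H/(M+H)]=\gamma(1-\zeta)$.

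For the last term, use $M/(M+H)=\int_0^\infty\ee^{-s}\ee^{-sH/M}ds$. Fix $s$, and let
\[
p_i=\Pr[w_i>\theta],\qquad z_i=\E[\ee^{-sh_i/M}],\qquad Z_s=\prod_iz_i .
\]
Reweighting $D$ by $\ee^{-sH/M}/Z_s$ keeps the weights independent. The probability of $w_i>\theta$ becomes $(p_i-1+z_i)/z_i$. This is at most $p_i$, and at least $p_i-1+z_i\ge p_i+\ln z_i$. So the reweighted mean of $N$ lies in $[\lambda+\ln Z_s,\lambda]$. By Fact~\ref{fact:hoeffding},
\[
\E\big[\min\{N,k\}\ee^{-sH/M}\big]\ge\kappa Z_s(\lambda+\ln Z_s).
\]
The function $z\mapsto z(\lambda+\ln z)$ is convex, and $\int_0^\infty\ee^{-s}Z_s\,ds=\zeta$. By Jensen's inequality, the last term of \eqref{eq:greedy} is at least $\kappa x\zeta(\lambda+\ln\zeta)$. It is also nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
First let $\rho\le1/2$. By Lemma~\ref{lem:compare}, $\beta\le J\le\rho$. If $J=\rho$, then Lemma~\ref{lem:decouple} gives $\EoR(\cF,D)\ge\rho\ee^{-\rho}\ge\rho/(1+\rho+\rho^2)$. Otherwise $G=1$. Since $(1+\beta)\ee^{-\beta}\ge1-\beta^2/2\ge1-\rho\beta/2$, the two lemmas give
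\[
\EoR(\cF,D)\ge\rho(1-\rho)\,\frac{1-\rho\beta/2}{1-\rho^2\beta}
\ge\rho(1-\rho)\,\frac{1-\rho^2/2}{1-\rho^3}.
\]
Here the fraction is nonincreasing in $\beta$ because $\rho^2\le\rho/2$. This proves the first inequality of \eqref{eq:refined}. The second is equivalent to $\rho+2\rho^2\le1$, and it implies $\EoR(\cF)\ge\rho/2$.

Now let $\rho>1/2$, and apply Lemma~\ref{lem:two}. If $(1-x)\zeta\ge1/2$, the first bound is at least $\rho/2$. Otherwise $x\zeta>\zeta-1/2$, and we use the second bound. By Claim~\ref{cl:poisson} in the appendix, $\gamma\ge k/(k+1)\ge\rho$. There are three cases.
\begin{itemize}
\item If $\zeta\le1/2$, the bound is at least $\gamma/2$.
\item If $\zeta>1/2$ and $k\ge3$, then $\lambda+\ln\zeta\ge1$. The bound is at least $\gamma(1-\zeta)+\gamma(\zeta-1/2)=\gamma/2$.
\item If $\zeta>1/2$ and $k=2$, then $\gamma=2/\ee$ and $\kappa=2-3/\ee$. By Claim~\ref{cl:k2}, the bound exceeds $1/3\ge\rho/2$.\qedhere
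\end{itemize}
\end{proof}

\section{From $\EoR$ to $\RoE$: Instance-Based and Feasibility-Based Reductions}\label{sec:reverse}

\begin{theorem}\label{thm:instance}
For every downward-closed $\cF$ and product distribution $D$ with $0<\E[f(\bw)]<\infty$,
\[
\RoE(\cF,D)\ge\frac37\,\EoR(\cF,D)
\qquad\text{and}\qquad
\frac1{\RoE(\cF,D)}\le\frac1{\EoR(\cF,D)}+\frac{11}4 .
\]
\end{theorem}

If we may change the distribution, the factor improves.

\begin{theorem}\label{thm:feas}
For every downward-closed $\cF$, we have $\RoE(\cF)\ge\EoR(\cF)/2$.
\end{theorem}

Fix $D$ and scale the weights so that $V(\bw)=1$. Let
\[
b_i=\E[(w_i-1)^+],\qquad\beta=\sum_ib_i,\qquad g=f(\bw\wedge1),\qquad\mu=\E[g],\qquad\alpha=\EoR(\cF,D).
\]
All prices lie in $[0,1]$, and for such $\pi$ we have $\E[(w_i-\pi)^+]=b_i+\E[(\min\{w_i,1\}-\pi)^+]$. Hence $V(\bw\wedge1,\bb)=1$. Rejecting every element collects all the bonuses, so $\beta\le1$. Thus
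\begin{equation}\label{eq:roe}
\frac1{\RoE(\cF,D)}=\E[f(\bw)]\le\mu+\beta\le\mu+1 .
\end{equation}

\begin{lemma}\label{lem:alpha}
The following two bounds hold:
\begin{align*}
\alpha&\le A_1(\mu):=\frac1{10}+\frac9{10}\exp\Big(\frac12-(1-\ee^{-1/2})\mu\Big),\\
\alpha&\le A_2(\mu):=\frac1\mu+\frac1{\mu^2}+\frac8{\mu^3}-\ee^{-\mu}\Big(\frac6\mu+\frac9{\mu^2}+\frac8{\mu^3}\Big).
\end{align*}
\end{lemma}
\begin{proof}
Let $\psi$ be a smooth, convex, decreasing function on $[0,\infty)$ such that
\begin{equation}\label{eq:psi}
\psi(1)=1,\qquad(s-1)(s\psi(s)-1)\ge0\quad\text{for all }s\ge0 .
\end{equation}
Define $\varphi(s)=(1-\psi(s))/(s-1)$, extended continuously to $s=1$. It is nonnegative and, by convexity, nonincreasing. By \eqref{eq:psi}, $s\varphi(s)\le1$. Since $a\le f$, it follows that $a/f\le1-(f-a)\varphi(f)$. Lemma~\ref{lem:corr}(a) gives $\E[a\varphi(f)]\le\E[\varphi(f)]$, and so
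\[
\alpha\le\E[1-(f-1)\varphi(f)]=\E[\psi(f)]\le\E[\psi(g)].
\]
By Claim~\ref{cl:psi}, we may take $\psi$ to be either of
\begin{align*}
\psi_1(s)&=\tfrac1{10}+\tfrac9{10}\ee^{-(s-1)/2},\\
\psi_2(s)&=\frac1{s+1}+\frac1{(s+1)(s+2)}+\frac8{(s+1)(s+2)(s+3)}
=\int_0^1(1-t)^s(1+t+4t^2)\,dt .
\end{align*}
Fact~\ref{fact:blm} gives $\E[\psi_1(g)]\le A_1(\mu)$ and $\E[\psi_2(g)]\le\int_0^1\ee^{-\mu t}(1+t+4t^2)\,dt=A_2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
By Claim~\ref{cl:numbers}, $(1+\mu)A_1(\mu)\le7/3$ for $\mu\le4$, and $(1+\mu)A_2(\mu)\le2$ for $\mu\ge4$. With \eqref{eq:roe} and Lemma~\ref{lem:alpha}, this proves the first inequality. For the second, $\alpha\le(\mu^2+\mu+8)/\mu^3$, while
\[
\big(\mu-\tfrac74\big)(\mu^2+\mu+8)=\mu^3-\tfrac14(3\mu^2-25\mu+56)<\mu^3 .
\]
Therefore $\mu+1\le1/\alpha+11/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feas}]
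It suffices to show that $\EoR(\cF)\le2\,\RoE(\cF,D)$ for each $D$. For $\mu\ge4$ this was shown in the preceding proof. So let $\mu<4$.

We build a new product distribution in which huge weights imitate the bonuses. Let $R>1$. Independently of everything else, element $i$ is a \emph{giant} with probability $b_i/(\mu+\sum_{j\ge i}b_j)$. A giant $i$ has weight $R^{n+1-i}$, and any other element $i$ has weight $\min\{w_i,1\}$. By telescoping, $i$ is the first giant with probability $b_i/(\mu+\beta)$, and there is no giant with probability $\mu/(\mu+\beta)$.

Take any algorithm for this distribution, and consider its run on $\bw\wedge1$. Let $a$ be the reward of that run, and let $I_i$ indicate that $i$ can be accepted on arrival. The true run agrees with this one until the first giant. If the first giant is $i$, the ratio achieved is at most $I_i+n/R$. The expected ratio is thus at most
\[
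\frac nR+\frac{\E\big[\mu a/g+\sum_ib_iI_i\big]}{\mu+\beta}.
\]
Since $a\le g$, we have $\mu a/g\le a+(\mu-g)^+$. Also $\E[a+\sum_ib_iI_i]\le V(\bw\wedge1,\bb)=1$. By Fact~\ref{fact:blm},
\[
\E[(\mu-g)^+]=\tfrac12\E|g-\mu|\le\tfrac12\sqrt\mu\le1 .
\]
Letting $R\to\infty$ and using \eqref{eq:roe}, we get $\EoR(\cF)\le2/(\mu+\beta)\le2\,\RoE(\cF,D)$.
\end{proof}

\begin{corollary}\label{cor:main}
Every downward-closed family $\cF$ satisfies
\[
\frac12\le\frac{\EoR(\cF)}{\RoE(\cF)}\le2
\qquad\text{and}\qquad
-\frac{11}4\le\frac1{\EoR(\cF)}-\frac1{\RoE(\cF)}\le2 .
\]
\end{corollary}
\begin{proof}
The multiplicative bounds are Theorems~\ref{thm:forward} and~\ref{thm:feas}. The bound $-11/4$ follows from Theorem~\ref{thm:instance} by taking suprema over $D$. Let $\rho=\RoE(\cF)$. If $\rho\le1/2$, then \eqref{eq:refined} gives $1/\EoR(\cF)\le1/\rho+1+2\rho\le1/\rho+2$. If $\rho>1/2$, then $1/\EoR(\cF)\le2/\rho\le1/\rho+2$.
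\end{proof}

\section{From $\EoR$ to $\RoE$: Impossibility of a Lossless Reduction}\label{sec:imposs}

\begin{theorem}\label{thm:sep}
There is a downward-closed family $\cF$, with a fixed arrival order, such that $\RoE(\cF)<0.4445$ and $\EoR(\cF)\ge0.445$.
\end{theorem}

Let $\varepsilon=10^{-3}$, $r=\varepsilon^{-3}$ and $K=10^4r$. The elements arrive in the order $x_1,x_2,y_1,\dots,y_K,z$. Write $Y=\{y_1,\dots,y_K\}$. The feasible sets are
\begin{itemize}
\item the subsets of $\{x_1,x_2\}$,
\item the subsets of $Y$, and
\item the sets consisting of $z$ and at most $r$ elements of $Y$.
\end{itemize}
Let $X_1,X_2,Z$ be the weights of $x_1,x_2,z$, and let $X=X_1+X_2$.

The idea is that the unpredictable part of $Y$ can be collected together with $z$, while the rest of $Y$ is nearly deterministic. An algorithm that has passed on $x_1$ and $x_2$ must choose between this deterministic part and $z$. Knowing $X$ is useless for maximizing the expected reward of this choice, but it helps with the expected ratio.

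\begin{lemma}\label{lem:sepRoE}
$\RoE(\cF)\le\frac49(1+r/K)$.
\end{lemma}
\begin{proof}
Let $X_1=1/2$, let $X_2$ be uniform on $\{0,1\}$, and give each $y_j$ weight $1/K$. Give $z$ value $0$ and bonus $1$. Accepting $x_1$, accepting $x_2$ alone, and accepting more than $r$ elements of $Y$ each yield at most $1$ in expectation. Every other course yields at most $1+r/K$. The prophet's mean is $\E[\max\{X,1\}]=5/4$. Now apply Lemma~\ref{lem:bonus}.
\end{proof}

\begin{lemma}\label{lem:sepEoR}
$\EoR(\cF)\ge\frac9{20}-5\varepsilon$.
\end{lemma}
\begin{proof}
Fix a regular $D$. Choose $\tau$ so that the number $N$ of elements of $Y$ heavier than $\tau$ has mean $(1-\varepsilon)r$. Let $W$ be their total weight, let $L$ be the total weight of the rest of $Y$, and let $m=\E[L]>0$. We use four options, with the following \emph{ideal payoffs}.
\begin{center}
\begin{tabular}{lll}
\toprule
Option & Elements accepted & Ideal payoff\\
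\midrule
$\mathsf A$ & $x_1$ and $x_2$ & $X$\\
$\mathsf B$ & $x_2$ & $X_2$\\
$\mathsf C$ & all of $Y$ & $W+m$\\
$\mathsf D$ & elements of $Y$ heavier than $\tau$ (up to $r$ of them), and $z$ & $W+Z$\\
\bottomrule
\end{tabular}
\end{center}
The \emph{ideal ratio} is the ideal payoff divided by $\hat f=\max\{X,W+m,W+Z\}$.

\smallskip\noindent\textbf{Reduction to ideal ratios.}
We have $\operatorname{Var}(N)\le r$ and $\operatorname{Var}(L)\le\tau m$. By Chebyshev's inequality, with probability at least $1-2\varepsilon$,
\[
(1-2\varepsilon)r\le N\le r\qquad\text{and}\qquad|L-m|\le\varepsilon(m+\tau r).
\]
On this event $\tau r\le2W$. Hence $|L-m|\le2\varepsilon(W+m)$, and the $r$ heaviest elements of $Y$ weigh at most $W+2\varepsilon r\tau\le(1+4\varepsilon)W$. So $f\le(1+4\varepsilon)\hat f$, and each option earns at least $1-2\varepsilon$ times its ideal payoff. An expected ideal ratio of $9/20$ therefore yields an expected ratio of at least $(1-6\varepsilon)\frac9{20}-2\varepsilon\ge\frac9{20}-5\varepsilon$.

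\smallskip\noindent\textbf{The algorithm.}
Condition on $X_1$. If $X_1\ge m$, choose $\mathsf A$ or $\mathsf D$ by a fair coin. Their payoffs sum to at least $\hat f$, so the mean ideal ratio is at least $1/2$.

Otherwise, rescale so that $m=1$. Put $\xi=X_1\in(0,1)$, $p=\Pr[X>1\mid X_1]$, and
\[
\ell=\min\left\{(1-p)(1-\xi),\ \frac{p\xi}{1+\xi}\right\}.
\]
Then
\[
1\ge\frac\ell{1-\xi}+\frac{\ell(1+\xi)}\xi=\ell\left(1+\frac1{\xi(1-\xi)}\right)\ge5\ell .
\]
Let $q=1/2$ if the first term attains the minimum defining $\ell$, and $q=0$ otherwise. Let $s=\ell/(4(1-p))$, with $s=0$ if $p=1$. Note that $s\le(1-\xi)/4$. Given $X_2$, the algorithm uses the options with these probabilities:
\begin{itemize}
\item If $X\le1$: option $\mathsf A$ with probability $q$, option $\mathsf C$ with probability $\frac12-q+s$, and option $\mathsf D$ with probability $\frac12-s$.
\item If $X>1$: option $\mathsf A$ with probability $q$, and option $\mathsf D$ with probability $\frac12$. With the remaining probability $\frac12-q$, it uses $\mathsf B$ if $X_2\ge1$ and $\mathsf C$ otherwise.
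\end{itemize}
This can be done online, because the probability of $\mathsf A$ does not depend on $X_2$.

\smallskip\noindent\textbf{Analysis.}
Fix $(W,Z)$, which is independent of $X_2$. We show that the mean ideal ratio is at least $\frac12-\frac\ell4\ge\frac9{20}$.

Suppose $Z>1$. If $X\le1$, option $\mathsf D$ has ratio $1$, so the mean ratio is at least $\frac12-s$. If $X>1$, every option used other than $\mathsf D$ pays at least $X-1$. The mean payoff is then at least $\frac12(X-1)+\frac12(W+Z)\ge\frac12\hat f$. Averaging over $X_2$ gives $\frac12-(1-p)s=\frac12-\frac\ell4$.

Suppose $Z\le1$, and define
\[
k_0=\frac12+s-q(1-\xi),\qquad k_1=\frac12-\Big(\frac12-q\Big)\frac\xi{1+\xi}.
\]
If $X\le1$, then $\hat f=1+W$ and the mean payoff is at least $k_0+(1-q)W$. This is at least $k_0\hat f$, because $s+q\xi\le1/2$. If $X>1$, then $\max\{X_2,1\}\ge X/(1+\xi)$. So the mean payoff is at least $k_1X+W/2\ge k_1(X+W)\ge k_1\hat f$. Averaging over $X_2$ gives
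\[
(1-p)k_0+pk_1=\frac12+\frac\ell4-q(1-p)(1-\xi)-\Big(\frac12-q\Big)\frac{p\xi}{1+\xi}=\frac12-\frac\ell4 .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:sepRoE} and~\ref{lem:sepEoR} prove Theorem~\ref{thm:sep}. For individual instances, \cite{ELRRT} observe that $\EoR(\cF,D)/\RoE(\cF,D)$ can approach $2$. It can be larger still.

\begin{proposition}\label{prop:two}
There is an instance with $\EoR(\cF,D)>2.001\,\RoE(\cF,D)$.
\end{proposition}
\begin{proof}
One may accept up to three of the elements $1,2,3,4$, or element $5$ alone. Let $w_1=7/16$. Let $w_2,w_3,w_4$ equal $9/16$, $3/4$, $1$ respectively, each with probability $1/4$, and be zero otherwise. Let $w_5$ equal $1/\delta$ with probability $\delta$, and be zero otherwise.

From elements $3$ and $4$, the optimal online reward is $3/8$ with one free slot and $7/16$ with two. From elements $2,3,4$ with two slots it is $\frac14(\frac9{16}+\frac38)+\frac34\cdot\frac7{16}=\frac9{16}$. If the first accepted element is $1$, $2$, $3$ or $4$, the expected total is thus at most $\frac7{16}+\frac9{16}$, $\frac9{16}+\frac7{16}$, $\frac34+\frac14$ or $1$, respectively. Waiting for element $5$ also gives $1$. Hence $V(\bw)=1$. As $\delta\to0$,
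\[
\E[f]\to1+\frac7{16}+\frac{37}{64}-\frac1{64}\cdot\frac7{16}=\frac{2057}{1024}.
\]
Now accept positive weights greedily. When $w_5=0$ this is optimal unless $w_2,w_3,w_4$ are all positive, in which case the ratio is $28/37$. The expected ratio tends to $1-\frac1{64}\cdot\frac9{37}=\frac{2359}{2368}$. Finally, $\frac{2359}{2368}\cdot\frac{2057}{1024}>2.001$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two competitive ratios agree up to a small additive constant, and neither measure dominates the other. We end with the limits of these results.

\paragraph{The optimal constants.}
We have not determined them. The infimum of $\EoR(\cF)/\RoE(\cF)$ lies in $[1/2,2/\ee]$, and the supremum lies in $(1,2]$. We expect the infimum to be $2/\ee$. By Theorem~\ref{thm:forward}, any counterexample must have $\RoE(\cF)>1/4$. One loss in our proof is that Lemma~\ref{lem:decouple} treats every accepted weight as an addition to the optimum, even when the prophet would have had a substitute for it.

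\paragraph{Arrival order.}
Corollary~\ref{cor:main} holds for each fixed order. It therefore also holds when both measures are minimized over all orders, with the order known to the algorithm. Theorem~\ref{thm:sep} relies on $Y$ arriving after $x_2$, and we do not know whether a separation persists after this minimization.

\paragraph{Black-box reductions.}
The reductions of \cite{ELRRT} use a given algorithm as a subroutine, and they extend to random order and to sample access. Ours use dynamic programs that may have exponential size, and we make no claim about those models.

\begin{thebibliography}{99}
\small
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. A sharp concentration inequality with applications. \emph{Random Structures \& Algorithms} 16(3), 2000.
\bibitem{EHLM} H.~Esfandiari, M.~Hajiaghayi, B.~Lucier and M.~Mitzenmacher. Prophets, secretaries, and maximizing the probability of choosing the best. \emph{AISTATS}, 2020.
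\bibitem{ELRRT} T.~Ezra, S.~Leonardi, R.~Reiffenh\"auser, M.~Russo and A.~Tsigonias-Dimitriadis. Prophet inequalities via the expected competitive ratio. \emph{ACM Transactions on Economics and Computation} 13(2), 2025. arXiv:2207.03361.
\bibitem{GGLS} N.~Garg, A.~Gupta, S.~Leonardi and P.~Sankowski. Stochastic analyses for online combinatorial optimization problems. \emph{SODA}, 2008.
\bibitem{Har} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society} 56, 1960.
\bibitem{Hoe} W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 27(3), 1956.
\bibitem{KW} R.~Kleinberg and S.~M.~Weinberg. Matroid prophet inequalities. \emph{STOC}, 2012.
\bibitem{KS} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bulletin of the American Mathematical Society} 83(4), 1977.
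\bibitem{Rub} A.~Rubinstein. Beyond matroids: secretary problem and prophet inequality with general constraints. \emph{STOC}, 2016.
\bibitem{RS} A.~Rubinstein and S.~Singla. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437, 2026.
\bibitem{SC} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability} 12(4), 1984.
\bibitem{SSS} M.~Scharbrodt, T.~Schickinger and A.~Steger. A new average case analysis for completion time scheduling. \emph{Journal of the ACM} 53(1), 2006.
\bibitem{Von} J.~Vondr\'ak. A note on concentration of submodular functions. arXiv:1005.2791, 2010.
\bibitem{Zha} H.~Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880, 2026.
\end{thebibliography}

\appendix

\section{Omitted Calculations from Sections~\ref{sec:forward} and~\ref{sec:reverse}}

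\begin{claim}\label{cl:poisson}
Let $\lambda=1$ for $k=2$, and $\lambda=1+\ln2$ for $k\ge3$. Then $\Pr[P_\lambda<k]\ge k/(k+1)$.
\end{claim}
\begin{proof}
For $k=2$ the probability is $2/\ee>2/3$. For $k=3$ it is $(1+\lambda+\lambda^2/2)/(2\ee)>0.759$. For $k\ge3$, comparing terms gives $\Pr[P_\lambda\ge k+1]\le\frac\lambda{k+1}\Pr[P_\lambda\ge k]\le\frac12\Pr[P_\lambda\ge k]$. The claim follows by induction.
\end{proof}

\begin{claim}\label{cl:k2}
For $\zeta\in[1/2,1]$, we have $\Phi(\zeta):=\frac2\ee(1-\zeta)+\big(2-\frac3\ee\big)\big(\zeta-\frac12\big)(1+\ln\zeta)>\frac13$.
\end{claim}
\begin{proof}
On this interval, $\Phi''(\zeta)=(2-\frac3\ee)(\frac1\zeta+\frac1{2\zeta^2})>1$. Moreover, $\Phi(2/3)>0.334$ and $|\Phi'(2/3)|<0.022$. Hence $\Phi>0.334-0.022^2/2>1/3$.
\end{proof}

\begin{claim}\label{cl:psi}
The functions $\psi_1$ and $\psi_2$ are convex and decreasing, and they satisfy \eqref{eq:psi}.
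\end{claim}
\begin{proof}
Both are positive mixtures of decaying exponentials and constants, and both equal $1$ at $s=1$. For $\psi_2$, we have
\[
s\psi_2(s)-1=\frac{6(s-1)}{(s+1)(s+2)(s+3)}.
\]
For $\psi_1$, the function $s\psi_1(s)$ increases on $[0,1]$ and exceeds $1$ for $s\ge10$. On $[1,10)$ we need $\ln\frac{9s}{10-s}-\frac{s-1}2\ge0$. The left side vanishes at $s=1$ and tends to infinity as $s\to10$. Its derivative is $\frac{10}{s(10-s)}-\frac12$, so its only interior local minimum is at $s=5+\sqrt5$. Its value there exceeds $0.04$.
\end{proof}

\begin{claim}\label{cl:numbers}
We have $(1+\mu)A_1(\mu)\le7/3$ for $0\le\mu\le4$, and $(1+\mu)A_2(\mu)\le2$ for $\mu\ge4$.
\end{claim}
\begin{proof}
Let $c=1-\ee^{-1/2}$ and $y=1+\mu$. The first function is $y/10+\frac9{10}\ee^{1/2+c}\,y\ee^{-cy}$. It is concave for $y\le2/c$, and $2/c>5$. At $y=2.9$ its value is below $2.328$ and its derivative lies in $(0,0.001)$. So it is below $2.331$ on $[1,5]$.

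The second function is
\[
R(\mu)=1+\frac2\mu+\frac9{\mu^2}+\frac8{\mu^3}-\ee^{-\mu}q(\mu),\qquad
q(\mu)=6+\frac{15}\mu+\frac{17}{\mu^2}+\frac8{\mu^3}.
\]
We have $R(4)<1.99$. For $\mu\ge4$, we have $q-q'\le12.5$ and $\mu^3\ee^{-\mu}\le64\ee^{-4}<1.2$. Hence $R'(\mu)\le-18/\mu^3+12.5\,\ee^{-\mu}<0$.
\end{proof}

\end{document}
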